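\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-quadratic simplex-volume interactions]
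{Rigidity of equilibria and global convergence for Fokker--Planck equations with non-quadratic simplex-volume interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear Fokker--Planck equation in $\R^d$ whose interaction energy is the mean $p$-th power of the volume of a random $n$-simplex, $2\le n\le d$. The case $p=2$ is known to be explicitly solvable through its covariance. Without such a reduction, we classify the stationary states for every $p>0$. They are exactly the global minimizers of the free energy, and they are the images of a single radial profile under translations if $n<d$, and under volume-preserving affine maps if $n=d$. This family is nondegenerate and quantitatively stable in relative entropy. For $p\ge1$, every initial measure with a finite moment of order $2p$ generates a unique global solution, which converges to one equilibrium. The limit is determined by conservation laws that come from the symmetries of the energy. Convergence is exponential for $p\ge2$. For $1\le p<2$, the free energy relaxes at the rate $t^{-p/(2-p)}$, and this exponent is optimal. For $p>1$, we also derive the equation from its particle system.
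\end{abstract}

\keywords{nonlinear Fokker--Planck equation, many-body interaction, random simplex, uniqueness of stationary states, hidden convexity, equilibrium selection}


\maketitle

\section{Introduction}

For an equation in which diffusion competes with attraction, one would like to know all stationary states, to know whether they minimize the free energy, and to predict where a given solution goes. If the free energy is displacement convex, there is a general theory for these problems \cite{AGS,CMV,McCann}. Otherwise the free energy may have critical points above its minimum, and each problem needs its own argument.

Much is known for pairwise attraction. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved that stationary states are radially decreasing up to translation. Uniqueness in the radial class was obtained by Calvez, Carrillo and Hoffmann \cite{CCH} for singular Riesz kernels, and by Delgadino, Yan and Yao \cite{DYY} for general attractive kernels with diffusion $\Delta\rho^m$, $m\ge2$. The latter work also shows that uniqueness can fail for $1<m<2$. Thus attraction alone does not exclude additional equilibria.

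This paper concerns interactions among three or more points. Fix $2\le n\le d$ and $p,\gamma>0$. Let $\Vol_n(x_0,\dots,x_n)$ be the $n$-dimensional volume of the simplex with vertices $x_i\in\R^d$, and put $F:=\Vol_n^p$. For $\rho$ in the set $\cP_p(\R^d)$ of probability measures with finite $p$-th moment, define
\[
\cV[\rho]:=\int F\dd\rho^{\otimes(n+1)},\qquad
U_\rho(x):=(n+1)\int F(x,\cdot)\dd\rho^{\otimes n}.
\]
We study the equation
\begin{equation}\label{PDE}
\partial_t\rho_t+\nabla\cdot(\rho_tv[\rho_t])=\gamma\Delta\rho_t,\qquad
v[\rho](x):=-(n+1)\int\nabla_xF(x,\cdot)\dd\rho^{\otimes n},
\end{equation}
where $\nabla F:=0$ on $\{F=0\}$. It is the formal Wasserstein gradient flow of
\[
\cE[\rho]:=\gamma\Ent(\rho)+\cV[\rho],\qquad \Ent(\rho):=\int\rho\log\rho\dd x,
\]
with $\Ent(\rho):=+\infty$ if $\rho$ has no density. The associated particle system, driven by independent Brownian motions, is
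\begin{equation}\label{particles}
\mathrm dX^i_t=v[\mu^N_t](X^i_t)\dd t+\sqrt{2\gamma}\dd B^i_t,\qquad
\mu^N_t:=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{equation}
Moments of random simplex volumes are classical in convex geometry. For $n=d$ and $p\ge1$, ellipsoids minimize them among convex bodies of given volume \cite{Groemer}; see \cite{PP} for rearrangement inequalities for general densities. These results concern global minimizers and do not address other critical points.

Kim, Park and Shim \cite{KPS} introduced and solved \eqref{PDE} for $p=2$, after treating $\gamma=0$ in \cite{KPS0}. They showed that the stationary states are the Gaussian minimizers of $\cE$, identified the limit of every solution, and found sharp exponential rates in several regimes. They also proved that $\cE$ is not displacement semiconvex, and they left the derivation from \eqref{particles} open. Their analysis uses the fact that, for $p=2$, the energy $\cV$ is a function of the covariance, so that the drift is affine and the covariance solves an ordinary differential equation. This structure is not available for general $p$. To our knowledge, the following questions have not been answered for any $p\ne2$.
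\begin{quote}
\begin{enumerate}
\item Is every stationary state a minimizer, and is it unique up to the symmetries of the energy?
\item Does every solution converge, and can its limit be read off from the initial measure?
\item How does the speed of convergence depend on $p$?
\end{enumerate}
\end{quote}

We write $m_t$ and $\Sigma_t$ for the mean and covariance of $\rho_t$. Weak solutions and stationary states are specified in Definition~\ref{def:sol}. The first result provides the flow and its conserved quantities.

\begin{theorem}[Global well-posedness and conservation laws]\label{thm:wp}
Let $p\ge1$ and $\rho_0\in\cP_{2p}(\R^d)$. Then \eqref{PDE} has a unique global weak solution, and $m_t=m_0$. If $n=d$, then $\Sigma_t-\Sigma_0$ is a multiple of $I_d$ for all $t$. If $p>1$ and the $X_0^i$ are independent with law $\rho_0$, then $\sup_{t\le T}W_2(\mu^N_t,\rho_t)\to0$ in probability as $N\to\infty$, for every $T>0$.
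\end{theorem}

Let $\cG$ be the group of translations if $n<d$, and the group of volume-preserving affine maps if $n=d$. It leaves $\cE$ invariant. We set $\cE_*:=\inf_{\cP_p}\cE$ and denote relative entropy by $\cH(\rho\,|\,\sigma)$. Our main result is the following classification.

\begin{theorem}[Classification and stability of equilibria]\label{thm:eq}
Let $p>0$. There is a smooth, positive, radial and strictly decreasing probability density $\rho_*$, with $-\log\rho_*(x)\asymp|x|^p$ as $|x|\to\infty$, for which the following statements are true.
\begin{enumerate}
\item The set of stationary states of \eqref{PDE} and the set of global minimizers of $\cE$ are both equal to
\[
\cM:=\{g_\#\rho_*:\ g\in\cG\}.
\]
\item Put $\cH_*[\rho]:=\inf_{\sigma\in\cM}\cH(\rho\,|\,\sigma)$. There is $c=c(d,n,p,\gamma)>0$ such that
\begin{equation}\label{stability}
\cE[\rho]-\cE_*\ge c\min\{1,\cH_*[\rho]\}\qquad\text{for all }\rho\in\cP_p(\R^d).
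\end{equation}
\end{enumerate}
\end{theorem}

The theorem covers all powers for which a minimizer exists: with the attractive kernel $-\Vol_n^p$, $p<0$, dilations make the free energy unbounded below. The linear dependence on small values of $\cH_*$ in \eqref{stability} is optimal (see Proposition~\ref{prop:local}).

The proof has three parts. First, we slice a stationary density into parallel segments and test the equation against their midpoints. The resulting identity forces the midpoints to lie in a hyperplane (see Proposition~\ref{prop:sym}). This is an infinitesimal form of continuous Steiner symmetrization \cite{BLL,Brock}. The idea of applying that method to critical points is taken from \cite{CHVY} and, for determinant kernels, from the work of Milman, Shabelman and Yehudayoff \cite{MSY} on intersection bodies. Second, we show that the spherical average of $F$ is jointly convex in the \emph{logarithms} of the $n+1$ radii. This holds even for $p<1$, when $F$ is not convex in a single vertex, and for $p<2$ it follows from an exact formula (see Lemma~\ref{lem:convex}). A comparison by radial transport, in the spirit of \cite{CCH}, then gives uniqueness. Third, the second-order versions of both arguments show that $\cM$ is nondegenerate. The stability estimate follows by the compactness scheme of Bianchi and Egnell \cite{BE}.

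To describe the dynamics, let $\lambda_*I_d$ be the covariance of $\rho_*$. Given $\rho_0$, set
\begin{equation}\label{limit}
\Sigma_\infty:=\begin{cases}\lambda_*I_d,&n<d,\\ \Sigma_0+\overline\mu I_d,&n=d,\end{cases}
\qquad
\rho_\infty:=\bigl(x\mapsto m_0+\lambda_*^{-1/2}\Sigma_\infty^{1/2}x\bigr)_\#\rho_*.
\end{equation}
Here $\overline\mu$ is determined by $\Sigma_\infty>0$ and $\det\Sigma_\infty=\lambda_*^d$.

\begin{theorem}[Equilibrium selection and convergence rates]\label{thm:long}
Let $p\ge1$ and $\rho_0\in\cP_{2p}(\R^d)$. The following statements are true, with constants $c,C>0$ that may depend on $\rho_0$.
\begin{enumerate}
\item As $t\to\infty$, we have $W_2(\rho_t,\rho_\infty)\to0$ and $\cH(\rho_t\,|\,\rho_\infty)\to0$.
\item If $p\ge2$, then
\[
\cE[\rho_t]-\cE_*+\cH(\rho_t\,|\,\rho_\infty)+W_2(\rho_t,\rho_\infty)\le Ce^{-ct},\qquad t\ge1.
\]
\item If $1\le p<2$, then
\[
\cE[\rho_t]-\cE_*\le Ct^{-p/(2-p)},\qquad t\ge1.
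\]
For each such $p$, there is $\rho_0\in\cP_{2p}(\R^d)$ for which the left-hand side is at least $c\,t^{-p/(2-p)}(\log t)^{-2}$ for all large $t$.
\end{enumerate}
\end{theorem}

Thus the selection rule found in \cite{KPS} for $p=2$ holds for every $p\ge1$, although the equilibria are Gaussian only at $p=2$. Its source is the affine invariance of the energy. The main difficulty is that for $n=d$ the sublevel sets of $\cE$ contain arbitrarily elongated measures. We exclude unbounded elongation by combining the conservation law with a tail estimate that scales with the longest axis of the solution (see Proposition~\ref{prop:moments}). The rates then come from a local inequality between the free energy and its dissipation; see \cite{MR,Wang} for the use of such inequalities in other mean-field models.

We do not treat the evolution for $0<p<1$, where the force is singular. The constants in \eqref{stability} and in the exponential rate are not explicit. At $p=2$, the results of \cite{KPS} remain more precise, and their convergence theorem needs only two moments.

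Section~\ref{sec:pre} collects estimates for the kernel. Sections~\ref{sec:wp}, \ref{sec:eq} and \ref{sec:long} prove Theorems~\ref{thm:wp}, \ref{thm:eq} and \ref{thm:long}, respectively. Two auxiliary inequalities are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

We identify absolutely continuous measures with their densities. We write $\jp x:=(1+|x|^2)^{1/2}$ and $\|\mu\|_q:=\int\jp x^q\dd|\mu|$. We use the standard inequalities
\begin{equation}\label{entropy}
\int\chi\dd\rho\le\cH(\rho\,|\,\sigma)+\log\int e^\chi\dd\sigma,\qquad
\int(\sqrt\rho-\sqrt\sigma)^2\le\cH(\rho\,|\,\sigma).
\end{equation}
By the Cauchy--Schwarz inequality, the second one implies
\begin{equation}\label{pinsker}
\|\rho-\sigma\|_q^2\le2\bigl(\|\rho\|_{2q}+\|\sigma\|_{2q}\bigr)\cH(\rho\,|\,\sigma).
\end{equation}

\subsection{The interaction kernel}
The volume has the expressions
\begin{equation}\label{volume}
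\begin{aligned}
n!\,\Vol_n&=\Bigl|\bigwedge_{k=1}^n(x_k-x_0)\Bigr|
=\Bigl|\sum_{i=0}^n(-1)^i\bigwedge_{j\ne i}x_j\Bigr|\\
&=\prod_{k=1}^n\operatorname{dist}\bigl(x_k,\operatorname{aff}(x_0,\dots,x_{k-1})\bigr).
\end{aligned}
\end{equation}
Writing $\nabla_i$ for the gradient in $x_i$, we obtain
\begin{equation}\label{growth}
F\le C\prod_{i=0}^n\jp{x_i}^p,\qquad
|\nabla_0F|\le C\,\Vol_n^{p-1}\prod_{i=1}^n\jp{x_i}.
\end{equation}
Differentiating along translations, dilations and linear maps gives
\begin{equation}\label{noether}
\begin{gathered}
\sum_i\nabla_iF=0,\qquad \sum_ix_i\cdot\nabla_iF=npF,\\
\sum_i\nabla_iF\,x_i^\top=pFI_d\quad\text{if }n=d.
\end{gathered}
\end{equation}

Suppose $p\ge1$. If $\|\rho\|_p,\|\sigma\|_p\le M$, then \eqref{growth} yields
\begin{equation}\label{drift}
|v[\rho](x)|\le C_M\jp x^{p-1},\qquad
|v[\rho](x)-v[\sigma](x)|\le C_M\jp x^{p-1}\|\rho-\sigma\|_p.
\end{equation}
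Moreover, $F$ is convex in each vertex. Hence $U_\rho$ is convex, and $-v[\rho](x)$ is a subgradient at $x$. Together with Jensen's inequality, this gives
\begin{equation}\label{inward}
x\cdot v[\rho](x)\le U_\rho(0)-U_\rho(x),\qquad
U_\rho(0)\le(n+1)\cV[\rho]\ \text{ if $\rho$ is centered}.
\end{equation}

\subsection{Coercivity}
The next lemma attaches an ellipsoid to each density, as a substitute for the covariance.

\begin{lemma}[Sublevel sets]\label{lem:coercive}
Let $p>0$. Then $\cE_*>-\infty$. For every absolutely continuous $\rho\in\cP_p(\R^d)$, there are $b\in\R^d$ and a symmetric matrix $A$ with eigenvalues $a_1\ge\dots\ge a_d>0$ such that
\begin{gather}
\inf_{\beta\in\R}\int|\xi\cdot x-\beta|^p\dd\rho\ge|A\xi|^p\quad(\xi\in\R^d),\qquad
\int|A^{-1}(x-b)|^p\dd\rho\le C,\label{ellipsoid}\\
U_\rho(x)\ge c\,(a_{d-n+1}\cdots a_d)^p\bigl(|A^{-1}(x-b)|^p-C\bigr),\label{lowerU}
\end{gather}
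with $c,C$ independent of $\rho$. On each sublevel set of $\cE$, the quantities $\cV[\rho]$ and $|\log\det A|$ are bounded. If $n<d$, so are all $|\log a_i|$.
\end{lemma}

\begin{proof}
Let $X,X_1,\dots,X_n$ be independent with law $\rho$. The function $N(\xi):=\inf_\beta(\E|\xi\cdot X-\beta|^p)^{1/p}$ is a quasi-norm whose constant depends only on $p$. By Carath\'eodory's theorem it is comparable to a norm. John's theorem therefore provides $A$ with $|A\xi|\le N(\xi)\le C|A\xi|$. We use coordinates $x^j$ in an eigenbasis of $A$, and choose $b^j$ to minimize $\E|X^j-b^j|^p$. This gives \eqref{ellipsoid}.

In particular, $\E|f(X)|^p\ge a_i^p|\partial_if|^p$ for every affine function $f$. For a set $J$ of $n$ coordinates, we have
\[
n!\,\Vol_n(x,X_1,\dots,X_n)\ge\bigl|\det(X_k^i-x^i)_{1\le k\le n,\ i\in J}\bigr|,
\]
and the determinant is affine in each $X_k$. Fix $j\in J$. Integrate successively in $X_1,\dots,X_{n-1}$, using a different $i\in J\setminus\{j\}$ each time. The result is
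\[
U_\rho(x)\ge c\prod_{i\in J\setminus\{j\}}a_i^p\ \E|X^j-x^j|^p.
\]
The last expectation is at least $2^{-p}|x^j-b^j|^p-Ca_j^p$, which proves \eqref{lowerU}. It is also at least $a_j^p$, so $\cV[\rho]\ge cP^p$ with $P:=a_1\cdots a_n$.

Comparison with the density proportional to $\exp(-|A^{-1}(x-b)|^p)$ gives $\Ent(\rho)\ge-\log\det A-C$. Write $\log\det A=\frac dn\log P-\Delta$, where $\Delta:=\sum_{j>n}\log(P^{1/n}/a_j)$ is a sum of nonnegative terms. Then
\[
\cE[\rho]\ge\tfrac12\cV[\rho]+cP^p-\tfrac{\gamma d}{n}\log P+\gamma\Delta-C.
\]
Thus $\cE_*>-\infty$, and $\cV[\rho]$, $|\log P|$ and $\Delta$ are bounded on sublevel sets. If $n<d$, it follows that $a_d\ge c$ and $a_1\le Pa_d^{1-n}\le C$.
\end{proof}

For absolutely continuous $\rho\in\cP_p(\R^d)$, we may therefore define
\[
\Pi[\rho]:=Z_\rho^{-1}e^{-U_\rho/\gamma},\qquad Z_\rho:=\int e^{-U_\rho/\gamma}\dd x.
\]
This density is continuous and satisfies $-\log\Pi[\rho]\asymp|x|^p$ at infinity. The map $\Pi$ commutes with the action of $\cG$.

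\subsection{Vertices on parallel lines}
Fix a unit vector $u$ and points $y_0,\dots,y_n\in u^\perp$. Expanding the first wedge product in \eqref{volume} gives, for $\xi\in\R^{n+1}$,
\[
\Vol_n(y_0+\xi_0u,\dots,y_n+\xi_nu)^2=a^2+|\xi|_y^2,
\]
where $a:=\Vol_n(y_0,\dots,y_n)$ and $|\cdot|_y$ is the Euclidean seminorm
\[
|\xi|_y:=\frac1{n!}\Bigl|\sum_{i=1}^n(-1)^i(\xi_i-\xi_0)\bigwedge_{j\ne0,i}(y_j-y_0)\Bigr|.
\]
The $i$-th basis vector satisfies $|e_i|_y=\Vol_{n-1}((y_j)_{j\ne i})/n$, which is positive for points in general position.

\begin{lemma}[Null vectors]\label{lem:null}
Let $(Y_i,\xi_i)$, $0\le i\le n$, be independent and identically distributed in $u^\perp\times\R$, with $Y_0$ absolutely continuous. If $|\xi|_Y=0$ almost surely, then $\xi_0=\alpha+\beta\cdot Y_0$ almost surely for some $\alpha\in\R$ and $\beta\in u^\perp$. If $n<d$, then $\beta=0$.
\end{lemma}

\begin{proof}
If $n<d$, the vectors $Y_j-Y_0$ are almost surely linearly independent, and so are the $n$ wedge products above. Hence $\xi_0=\xi_1$, and independence makes $\xi_0$ constant. If $n=d$, then $a=0$, so the points $Y_i+\xi_iu$ lie in a hyperplane. Since $Y_1,\dots,Y_d$ are affinely independent, this hyperplane is the graph of an affine function determined by $(Y_i,\xi_i)_{i\ge1}$. Fubini's theorem finishes the proof.
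\end{proof}

The following lemma is proved in Appendix~\ref{app:box}.

\begin{lemma}[Averages over boxes]\label{lem:box}
Let $p>0$. Let $\tau\in\R^{n+1}$ have independent coordinates, uniform on $[-\ell_i,\ell_i]$ with $\ell_i\ge0$, and suppose that $|\tau|_y$ is not almost surely zero. Set
\[
\Gamma(\xi):=\E\bigl(a^2+|\tau+\xi|_y^2\bigr)^{p/2}.
\]
For every $R>0$ there is $\kappa_R>0$, measurable in $(y,\ell)$, such that
\[
\Gamma(\xi)-\Gamma(\eps\xi)\ge\kappa_R(1-\eps^2)|\xi|_y^2
\qquad\text{for }|\xi|_y\le R,\ 0\le\eps\le1.
\]
\end{lemma}

\section{Global well-posedness and conservation laws}\label{sec:wp}

\begin{definition}\label{def:sol}
For $p\ge1$, a \emph{weak solution} is a narrowly continuous curve of probability measures that solves \eqref{PDE} in distributions and for which $t\mapsto\|\rho_t\|_{2p}$ is locally bounded. For $p>0$, a \emph{stationary state} is a measure $\rho\in\cP_p(\R^d)$ such that $x\mapsto\int|\nabla_0F(x,\cdot)|\dd\rho^{\otimes n}$ is locally bounded and $\nabla\cdot(\rho v[\rho])=\gamma\Delta\rho$ in distributions.
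\end{definition}

The local boundedness gives a meaning to the drift, and it is automatic for $p\ge1$. Since $F(\cdot,x_1,\dots,x_n)$ is absolutely continuous on segments, it implies that $U_\rho$ is locally Lipschitz and $v[\rho]=-\nabla U_\rho$ almost everywhere.

In the rest of this section, $p\ge1$ and $\rho_0\in\cP_{2p}(\R^d)$. After a translation, $m_0=0$.

\subsection{Construction of the solution}

\begin{proposition}[Existence, uniqueness and moment identities]\label{prop:exist}
There is a unique global weak solution starting from $\rho_0$. It is the marginal law of the diffusion $\mathrm dX_t=v[\rho_t](X_t)\dd t+\sqrt{2\gamma}\dd B_t$, and
\begin{equation}\label{virial}
\begin{gathered}
m_t=0,\qquad \frac{\mathrm d}{\mathrm dt}\operatorname{tr}\Sigma_t=2d\gamma-2np\,\cV[\rho_t],\\
\frac{\mathrm d}{\mathrm dt}\Sigma_t=2\bigl(\gamma-p\,\cV[\rho_t]\bigr)I_d\quad\text{if }n=d.
\end{gathered}
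\end{equation}
\end{proposition}

\begin{proof}
Let $M:=2\|\rho_0\|_{2p}$. The narrowly continuous curves $(\sigma_t)_{t\le T}$ of probability measures with $\|\sigma_t\|_p\le M$ form a complete space for the distance $\sup_t\|\sigma_t-\sigma_t'\|_p$. For such a curve, the drift $v[\sigma_t]$ is locally bounded, and $x\cdot v[\sigma_t](x)\le U_{\sigma_t}(0)\le CM^n$. By Girsanov's theorem and localization, the diffusion with this drift and initial law $\rho_0$ exists, is unique in law and does not explode. By It\^o's formula, its marginals $\rho_t$ satisfy
\begin{equation}\label{gronwall}
\|\rho_t\|_{2p}\le\|\rho_0\|_{2p}\exp\Bigl(C\int_0^t\bigl(1+U_{\sigma_s}(0)\bigr)\dd s\Bigr).
\end{equation}
This is at most $M$ if $T=T(M)$ is small. If $\rho'$ corresponds to $\sigma'$, then \eqref{pinsker}, Girsanov's theorem and \eqref{drift} give
\begin{align*}
\|\rho_t-\rho'_t\|_p^2\le4M\,\cH(\rho_t\,|\,\rho_t')
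&\le\frac M\gamma\int_0^t\!\!\int|v[\sigma_s]-v[\sigma_s']|^2\dd\rho_s\dd s\\
&\le C_M\int_0^t\|\sigma_s-\sigma_s'\|_p^2\dd s.
\end{align*}
Hence $\sigma\mapsto\rho$ is a contraction for small $T$, and its fixed point is a local solution. Conversely, the drift of any weak solution is integrable against $\mathrm d\rho_t\dd t$. By the superposition principle \cite[Theorem~2.5]{Trevisan}, that solution is the marginal law of the corresponding diffusion. The same estimate and Gr\"onwall's lemma then give uniqueness.

It\^o's formula and \eqref{noether} yield \eqref{virial}. In particular,
\[
2np\int_0^t\cV[\rho_s]\dd s\le\operatorname{tr}\Sigma_0+2d\gamma t.
\]
By \eqref{inward} and \eqref{gronwall}, $\|\rho_t\|_{2p}$ stays bounded on bounded intervals, so the solution is global.
\end{proof}

\subsection{Dissipation of the free energy}
We write $\cI(\rho\,|\,\pi):=\int|\nabla\log(\rho/\pi)|^2\dd\rho$.

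\begin{proposition}[Energy identity]\label{prop:energy}
The function $t\mapsto\cE[\rho_t]$ is finite and locally absolutely continuous on $(0,\infty)$, and
\[
\frac{\mathrm d}{\mathrm dt}\cE[\rho_t]=-\gamma^2\,\cI(\rho_t\,|\,\Pi[\rho_t])\qquad\text{for almost every }t.
\]
\end{proposition}

\begin{proof}
By \eqref{drift}, $\int_0^T\!\int|v[\rho_t]|^2\dd\rho_t\dd t<\infty$. Girsanov's theorem shows that $\rho_t$ has finite entropy relative to the bounded density $\rho_0*\mathcal N(0,2\gamma tI_d)$. Hence $\Ent(\rho_t)<\infty$ for $t>0$. A diffusion with square-integrable drift, finite initial entropy and finite second moment has time-integrable Fisher information, and it satisfies
\[
\frac{\mathrm d}{\mathrm dt}\Ent(\rho_t)=\int w_t\cdot\nabla\rho_t\dd x,\qquad w_t:=v[\rho_t]-\gamma\nabla\log\rho_t.
\]
See \cite{Follmer}, or \cite[Section~7.4]{BKRS} together with the chain rule in \cite[Section~10.1]{AGS}. Next, $\rho_t^{\otimes(n+1)}$ solves the continuity equation with velocity $(w_t(x_i))_i$. We test it with the locally Lipschitz function $F$, after mollification and a cutoff in each variable. Both limits are justified by \eqref{growth}, because $\jp x^{p-1}|w_t|$ is integrable against $\mathrm d\rho_t\dd t$ on compact subintervals of $(0,\infty)$. This gives $\frac{\mathrm d}{\mathrm dt}\cV[\rho_t]=-\int v[\rho_t]\cdot w_t\dd\rho_t$. Therefore $\frac{\mathrm d}{\mathrm dt}\cE[\rho_t]=-\int|w_t|^2\dd\rho_t$, as claimed.
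\end{proof}

\subsection{The particle approximation}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Only the last assertion remains. We use the compactness and uniqueness method \cite{Sznitman}. By \eqref{noether}, the center of mass $\overline X_t$ of \eqref{particles} has no drift. Put $Y^i:=X^i-\overline X$ and $J_t:=\int_0^t\cV[\mu^N_s]\dd s$. By It\^o's formula, \eqref{noether} and \eqref{inward}, the processes
\[
\frac1N\sum_i|Y_t^i|^2+2npJ_t+2d\gamma(T-t),\qquad
e^{-C(t+J_t)}\frac1N\sum_i\jp{Y^i_t}^{2p}
\]
are nonnegative local supermartingales on $[0,T]$ up to the explosion time. Their initial expectations are bounded in $N$. The maximal inequality excludes explosion and shows that $\sup_{t\le T}\|\mu^N_t\|_{2p}$ is bounded in probability, uniformly in $N$.

For $\varphi\in C_c^\infty(\R^d)$, the process
\[
\int\varphi\dd(\mu_t^N-\mu_0^N)-\int_0^t\!\!\int\bigl(\gamma\Delta\varphi+v[\mu_s^N]\cdot\nabla\varphi\bigr)\dd\mu_s^N\dd s
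\]
is a martingale with quadratic variation $O(1/N)$. Together with \eqref{drift}, this gives tightness of $\mu^N$ in the space of narrowly continuous curves. For $p>1$, the function $\nabla_0F$ is continuous. By \eqref{growth}, the map $\mu\mapsto\int v[\mu]\cdot\nabla\varphi\dd\mu$ is then narrowly continuous on each set $\{\|\mu\|_{2p}\le M\}$. Every limit law is thus concentrated on weak solutions starting from $\rho_0$, and there is only one. Since $2p>2$, the moment bound upgrades the convergence to $W_2$.
\end{proof}

\section{Equilibria and free-energy minimizers}\label{sec:eq}

In this section, $p>0$ is arbitrary.

\subsection{Reduction to the self-consistency equation}

\begin{lemma}[Minimizing sequences]\label{lem:min}
Minimizers of $\cE$ exist, and each of them satisfies $\sigma=\Pi[\sigma]$. If $\cE[\rho_k]\to\cE_*$, then along a subsequence $\cH((g_k)_\#\rho_k\,|\,\sigma)\to0$ for some $g_k\in\cG$ and some minimizer $\sigma$.
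\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coercive}, after applying elements of $\cG$ we may assume that $\|\rho_k\|_p\le C$ and $U_{\rho_k}\ge c|x|^p-C$. Let $\sigma$ be the narrow limit of a subsequence. Both $\Ent$ and $\cV$ are lower semicontinuous along it. Hence $\sigma$ is a minimizer, $\Ent(\rho_k)\to\Ent(\sigma)$ and $\cV[\rho_k]\to\cV[\sigma]$.

For any minimizer $\sigma$, put $\pi:=\Pi[\sigma]$ and compare $\sigma$ with $(1-\eps)\sigma+\eps\pi$ as $\eps\downarrow0$. Convexity of the entropy gives
\[
0\le\gamma\bigl(\Ent(\pi)-\Ent(\sigma)\bigr)+\int U_\sigma\dd(\pi-\sigma)=-\gamma\cH(\sigma\,|\,\pi),
\]
so $\sigma=\pi$.

Since $F\mathbf 1_{\{|x_0|<R\}}$ is nonnegative and lower semicontinuous, the convergence of $\cV[\rho_k]$ implies
\[
\limsup_k\int_{|x|\ge R}U_{\rho_k}\dd\rho_k\le\int_{|x|\ge R}U_\sigma\dd\sigma.
\]
Thus $|x|^p$ is uniformly integrable under $\rho_k$. It follows that $\cH(\rho_k\,|\,\sigma)=\Ent(\rho_k)+\gamma^{-1}\int U_\sigma\dd\rho_k+\log Z_\sigma\to0$.
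\end{proof}

\begin{lemma}[Stationary states]\label{lem:gibbs}
A measure $\rho\in\cP_p(\R^d)$ is stationary if and only if it is absolutely continuous and $\rho=\Pi[\rho]$. In this case $U_\rho$ is smooth, and its derivatives and $\int|\nabla_0F(x,\cdot)|\dd\rho^{\otimes n}$ grow at most polynomially.
\end{lemma}

\begin{proof}
A measure that solves a stationary Fokker--Planck equation with constant diffusion and locally bounded drift has a density in $W^{1,r}_{\rm loc}$ for all $r<\infty$ \cite[Chapter~1]{BKRS}. If $\rho$ is stationary, $\pi:=\Pi[\rho]$ and $f:=\rho/\pi$, then $\nabla\cdot(\pi\nabla f)=0$. Testing with $\eta^2/(1+f)$, where $\eta\in C_c^\infty$, gives
\[
\int\eta^2|\nabla\log(1+f)|^2\dd\pi\le4\int|\nabla\eta|^2\dd\pi.
\]
Letting $\eta\uparrow1$ with $\|\nabla\eta\|_\infty\to0$, we find that $f$ is constant.

Conversely, let $\rho=\Pi[\rho]$. For every $c>0$, we have
\begin{equation}\label{force}
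\int|\nabla_0F(x,x_1,\dots,x_n)|\prod_{i=1}^ne^{-c|x_i|^p}\dd x_i\le C\jp x^{(p-1)_+}.
\end{equation}
For $p\ge1$, this follows from \eqref{growth}. For $p<1$, insert the last formula of \eqref{volume} in \eqref{growth} and integrate in the order $x_n,\dots,x_1$. At each step, $\int\operatorname{dist}(z,S)^{p-1}\jp ze^{-c|z|^p}\dd z$ is bounded uniformly over proper affine subspaces $S$. By \eqref{force}, $\gamma\nabla\rho=\rho v[\rho]$, and $\rho$ is stationary.

Finally, $U_\rho(x)=(n+1)\int F(0,z_1,\dots,z_n)\prod_i\rho(x+z_i)\dd z_i$. Suppose that the weak derivatives of $U_\rho$ up to order $k$ grow at most polynomially. Then those of $\rho$ are $O(e^{-c|x|^p})$. We can place $k$ derivatives on the densities in this formula and estimate one more by \eqref{force}. The regularity follows by induction.
\end{proof}

\subsection{Symmetry of stationary states}

\begin{proposition}[Radial symmetry modulo $\cG$]\label{prop:sym}
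Every stationary state is the image of a radial stationary state under an element of $\cG$. If $\rho$ is a radial stationary state, then $x\cdot\nabla U_\rho(x)>0$ for $x\ne0$.
\end{proposition}

\begin{proof}
Using $\cG$, we may assume that $\rho$ is centered and, if $n=d$, that its covariance is a multiple of $I_d$. Write $U:=U_\rho$ and fix a unit vector $u$. Let $(X,\Theta)$ be uniformly distributed on $\{(x,\theta):0<\theta<\rho(x)\}$, and let $Y$ be the projection of $X$ on $u^\perp$. Let $(\bar z-\ell,\bar z+\ell)$ be the component of the bounded open set $\{z:\rho(Y+zu)>\Theta\}$ that contains $X\cdot u$. Conditionally on $(Y,\bar z,\ell)$, the variable $X\cdot u$ is uniform on this interval. Since $|\bar z|\le C(1+|\log\Theta|)^{1/p}$, the midpoint $\bar z$ has moments of all orders.

The density $\rho$, and hence $U$, takes the same value at both endpoints. Therefore $\E[\partial_uU(X)\,|\,Y,\bar z,\ell]=0$. Take $n+1$ independent copies, and write $\mathbf z:=(\bar z_0,\dots,\bar z_n)$. By symmetry of $F$,
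\begin{equation}\label{midpoint}
0=\E[\bar z\,\partial_uU(X)]=\E\sum_{i=0}^n\bar z_i\,u\cdot\nabla_iF(X_0,\dots,X_n)=\E[\mathbf z\cdot\nabla\Gamma(\mathbf z)].
\end{equation}
Here $\Gamma$ is the function of Lemma~\ref{lem:box} for the data $(Y_i,\ell_i)_i$. It is $C^1$, being the convolution of a $W^{1,1}_{\rm loc}$ function with the uniform density of a box. All expectations converge absolutely by Lemma~\ref{lem:gibbs}.

Letting $\eps\uparrow1$ in Lemma~\ref{lem:box} shows that $\mathbf z\cdot\nabla\Gamma(\mathbf z)\ge0$, with strict inequality unless $|\mathbf z|_Y=0$. By \eqref{midpoint} and Lemma~\ref{lem:null}, $\bar z=\alpha+\beta\cdot Y$ almost surely. Thus $\E[X\cdot u\,|\,Y]=\alpha+\beta\cdot Y$, and the normalization forces $\alpha=0$ and $\beta=0$. Hence $\bar z=0$, so $\rho$ is invariant under reflection in $u^\perp$. Since $u$ is arbitrary, $\rho$ is radial.

As $\bar z=0$, we have $U(y+zu)=(n+1)\E\,\Gamma(ze_0)$, where now $y_0=y$ and $\ell_0=0$, and the other data are as before. Almost surely $|e_0|_Y$ and $|e_1|_Y$ are positive. Lemma~\ref{lem:box} gives, for $z\ne0$,
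\[
U(y+zu)-U(y+\eps zu)\ge c(y,z)(1-\eps^2),\qquad c(y,z)>0.
\]
Therefore $z\,\partial_uU(y+zu)>0$.
\end{proof}

\subsection{Hidden convexity and uniqueness}
Let $\theta_0,\dots,\theta_n$ be independent and uniform on the unit sphere of $\R^d$, and define
\[
\Phi(s):=\E F(e^{s_0}\theta_0,\dots,e^{s_n}\theta_n),\qquad s\in\R^{n+1}.
\]

\begin{lemma}[Convexity in the logarithms of the radii]\label{lem:convex}
The function $\Phi$ is convex for every $p>0$. For $0<p<2$,
\begin{equation}\label{beta}
\Phi(s)=C\,\E\max_{0\le i\le n}\Bigl\{\beta_i^{-p/2}\exp\Bigl(p\sum_{j\ne i}s_j\Bigr)\Bigr\},
\end{equation}
where $C=C(d,n,p)>0$ and the $\beta_i$ are independent, with $\mathbb P(\beta_i>r)=(1-r)^\alpha$ on $[0,1]$ and $\alpha:=\frac{d+p}2-1>0$.
\end{lemma}

\begin{proof}
Let $p\ge2$. By \eqref{volume}, $\Phi(s)=\Psi(b_0,\dots,b_n)$, where
\[
b_i:=\exp\sum_{j\ne i}s_j,\qquad
\Psi(b):=\E\Bigl|\frac1{n!}\sum_i(-1)^ib_i\bigwedge_{j\ne i}\theta_j\Bigr|^p.
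\]
The function $\Psi$ is convex on $\R^{n+1}$. Replacing $\theta_k$ by $-\theta_k$ changes the sign of every term except the $k$-th, so $\Psi$ is even in each variable. It is therefore nondecreasing in each variable on the positive orthant. Since each $b_i$ is convex in $s$, so is $\Phi$.

Now let $0<p<2$. Take independent Gaussian vectors $X_i$ with densities proportional to $e^{-\lambda_i|x|^2}$, $\lambda_i>0$. The $d\times n$ matrix with columns $X_k-X_0$ has independent Gaussian rows with covariance
\[
S=\tfrac12\operatorname{diag}(\lambda_1^{-1},\dots,\lambda_n^{-1})+\tfrac12\lambda_0^{-1}\mathbf 1\mathbf 1^\top,\qquad
\det S=2^{-n}\frac{\lambda_0+\dots+\lambda_n}{\lambda_0\cdots\lambda_n}.
\]
It has the law of $GS^{1/2}$ for a standard Gaussian matrix $G$, so $\E F(X_0,\dots,X_n)=C(\det S)^{p/2}$. In polar coordinates, with $q_i=e^{2s_i}$, this reads
\[
\int_{(0,\infty)^{n+1}}\Phi(s)\prod_iq_i^{d/2-1}e^{-\lambda_iq_i}\dd q
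=C\Bigl(\sum_i\lambda_i\Bigr)^{p/2}\prod_i\lambda_i^{-\alpha-1}.
\]
We invert this Laplace transform by means of
\begin{equation}\label{subord}
\begin{gathered}
\lambda^{p/2}=c_p\int_0^\infty(1-e^{-r\lambda})\frac{\mathrm dr}{r^{1+p/2}},\\
\int_0^\infty(q-r)_+^\alpha e^{-\lambda q}\dd q=C_\alpha e^{-r\lambda}\lambda^{-\alpha-1}.
\end{gathered}
\end{equation}
By Tonelli's theorem and uniqueness of Laplace transforms, for almost every $q$,
\[
\Phi(s)=C\prod_iq_i^{p/2}\int_0^\infty\Bigl[1-\prod_i\Bigl(1-\frac r{q_i}\Bigr)_+^\alpha\Bigr]\frac{\mathrm dr}{r^{1+p/2}}.
\]
The bracket equals $\mathbb P(\min_iq_i\beta_i\le r)$, so the integral is $\frac2p\E(\min_iq_i\beta_i)^{-p/2}$. This proves \eqref{beta} almost everywhere. The right-hand side of \eqref{beta} is finite, since $p<2$, and it is convex. Both sides are thus continuous, and the identity holds everywhere.
\end{proof}

For a radial density, we call the density of $\log|X|$ its \emph{logarithmic profile}.

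\begin{proposition}[Radial comparison]\label{prop:radial}
There is exactly one radial stationary state $\rho_*$. Its potential $U_*:=U_{\rho_*}$ satisfies $|\nabla U_*|\le C\jp x^{p-1}$. Let $\sigma$ be a continuous positive radial probability density with $\sigma\le Ce^{-c|x|^p}$. If $T$ is the increasing map that transports the logarithmic profile $f$ of $\rho_*$ to that of $\sigma$, then
\begin{equation}\label{comparison}
\cE[\sigma]-\cE[\rho_*]\ge\gamma\int_\R\bigl(T'-1-\log T'\bigr)f\dd s.
\end{equation}
\end{proposition}

\begin{proof}
Radial stationary states exist by Lemmas~\ref{lem:min} and \ref{lem:gibbs} and Proposition~\ref{prop:sym}. Let $\rho_*$ be any of them, and let $S,S_0,\dots,S_n$ be independent with density $f$. For a unit vector $u$, put
\[
w(s):=U_*(e^su)=(n+1)\E\,\Phi(s,S_1,\dots,S_n).
\]
Since $f=Ce^{ds-w/\gamma}$, we have $w'-\gamma d=-\gamma f'/f$. By \eqref{growth}, $0\le\Phi\le C\prod_i(1+e^{s_i})^p$, and convexity gives the same bound for $|\nabla\Phi|$. We may therefore differentiate under the expectation, and $|w'|\le C(1+e^s)^p$. As $U_*$ is smooth, this proves the bound on $\nabla U_*$.

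The map $T$ is $C^1$, and $S$ and $T(S)$ have moments of all orders. The tangent inequality for $\Phi$ and a change of variables give
\begin{align*}
\cV[\sigma]-\cV[\rho_*]&\ge\E\sum_i\partial_i\Phi(S_0,\dots,S_n)(T(S_i)-S_i)=\E\bigl[w'(S)(T(S)-S)\bigr],\\
\Ent(\sigma)-\Ent(\rho_*)&=-\E\log T'(S)-d\,\E[T(S)-S].
\end{align*}
Hence
\[
\cE[\sigma]-\cE[\rho_*]\ge-\gamma\int f'(s)(T(s)-s)\dd s-\gamma\int f\log T'\dd s.
\]
We integrate by parts in the first term. The boundary term $f(s)(T(s)-s)$ is integrable, so it vanishes along suitable sequences tending to $\pm\infty$. Since $T'>0$, monotone convergence yields \eqref{comparison}.

If $\sigma$ is also stationary, we may exchange the two measures. Their energies are then equal, so $T'\equiv1$ and $\sigma$ is a dilate of $\rho_*$. By homogeneity, $\sum_i\partial_i\Phi=np\Phi$, and thus $np\,\cV[\rho_*]=\E w'(S)=\gamma d$. The same identity holds for $\sigma$, so the dilation factor is one.
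\end{proof}

It follows that every stationary state belongs to $\cM$. Minimizers exist and are stationary, and $\cE$ is constant on $\cM$. Hence the three sets coincide, which is part (1) of Theorem~\ref{thm:eq}.

\subsection{Nondegeneracy}
Let $(\cdot,\cdot)$ be the scalar product of $L^2(\rho_*)$, and define
\begin{gather*}
\cK h(x):=n(n+1)\int F(x,x_1,\dots,x_n)h(x_1)\dd\rho_*^{\otimes n},\\
Q(h):=\gamma(h,h)+(\cK h,h).
\end{gather*}
By \eqref{growth}, $\cK$ is a symmetric Hilbert--Schmidt operator, $\cK h$ is continuous, and $|\cK h|\le C\jp x^p\|h\|_{L^2}$. Expanding $\cV$ at $\rho_*=\Pi[\rho_*]$, we find that for $\|\rho-\rho_*\|_p\le1$,
\begin{equation}\label{expansion}
\begin{aligned}
\cE[\rho]-\cE_*={}&\gamma\cH(\rho\,|\,\rho_*)+\binom{n+1}2\int F\dd(\rho-\rho_*)^{\otimes2}\dd\rho_*^{\otimes(n-1)}\\
&+O(\|\rho-\rho_*\|_p^3).
\end{aligned}
\end{equation}
In particular, $\cE[(1+\eps h)\rho_*]=\cE_*+\frac{\eps^2}2Q(h)+O(\eps^3)$ for bounded $h$ of mean zero. Thus $Q\ge0$ on the space $L^2_0$ of functions of mean zero, and its null space there is
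\[
\mathcal Z:=\{h\in L^2_0:\ \gamma h+\cK h\text{ is constant}\}.
\]
Let $\cT$ be the space of functions $(Bx+b)\cdot\nabla U_*$, where $b\in\R^d$ and $\operatorname{tr}B=0$, with $B=0$ if $n<d$. The vector fields $Bx+b$ are the generators of $\cG$.

\begin{proposition}[Zero modes]\label{prop:nondeg}
We have $\mathcal Z\subset\cT$.
\end{proposition}

\begin{proof}
\emph{Step 1: odd functions.} Fix a unit vector $u$, and let $X,Y,\ell$ be as in the proof of Proposition~\ref{prop:sym}. The pair $(Y,\ell)$ has the positive density $2\ell|\partial_u\rho_*(y+\ell u)|$ on $u^\perp\times(0,\infty)$. Let $\xi$ be a bounded Borel function that is even under reflection in $u^\perp$. Put $h:=\xi\,\partial_uU_*/\gamma$, so that $h$ is odd and $h\rho_*=-\xi\,\partial_u\rho_*$.

Let $\rho^\eps$ be the law of $X+\eps\xi(Y+\ell u)u$. Shifting an interval changes an integral over it only by the two endpoint contributions. Hence, for continuous $\chi$ of polynomial growth,
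\[
\int\chi\dd(\rho^\eps-\rho_*)=\eps\int_0^1\!\!\int\chi\bigl(x+r\eps\xi(x)u\bigr)h(x)\dd\rho_*(x)\dd r.
\]
In particular, $\|\rho^\eps-\rho_*\|_p=O(\eps)$. Since $(U_*,h)=0$ and $\xi\,\partial_uU_*=\gamma h$, the choice $\chi=U_*$ gives $\frac{\gamma\eps^2}2(h,h)+o(\eps^2)$. This is the linear term in the expansion of $\cV[\rho^\eps]$ at $\rho_*$. By the same formula and dominated convergence, the quadratic term is $\frac{\eps^2}2(\cK h,h)+o(\eps^2)$. Therefore
\[
\cV[\rho^\eps]-\cV[\rho_*]=\tfrac{\eps^2}2Q(h)+o(\eps^2).
\]
The left-hand side also equals $\E[\Gamma(\eps\boldsymbol\xi)-\Gamma(0)]$, where $\boldsymbol\xi:=(\xi(Y_i+\ell_iu))_{i=0}^n$. Lemma~\ref{lem:box} and Fatou's lemma yield
\begin{equation}\label{oddQ}
Q(h)\ge2\,\E\bigl[\kappa_1|\boldsymbol\xi|_Y^2\bigr].
\end{equation}
By Proposition~\ref{prop:sym}, $\partial_uU_*\ne0$ outside $u^\perp$. Every odd $h\in L^2(\rho_*)$ therefore has the above form, with an even but possibly unbounded $\xi$. Truncation and Fatou's lemma extend \eqref{oddQ} to such $h$. If $h\in\mathcal Z$, then Lemma~\ref{lem:null} gives $\xi(x)=\alpha+\beta\cdot x$, with $\beta\perp u$, and $\beta=0$ if $n<d$. Since $\operatorname{tr}(u\beta^\top)=0$, we conclude that $h\in\cT$.

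\emph{Step 2: radial functions.} We regard a continuous radial $h\in L^2_0$ as a function of $s=\log|x|$, and set
\[
\zeta(s):=-\frac1{f(s)}\int_{-\infty}^shf,\qquad\text{so that}\qquad \zeta'=-h-\zeta f'/f.
\]
If $h$ is bounded, apply \eqref{comparison} to $\sigma=(1+\eps h)\rho_*$. The transport map satisfies $\int_{-\infty}^{T(s)}(1+\eps h)f=\int_{-\infty}^sf$. Hence, for each $s$,
\[
T(s)=s+\eps\zeta(s)+o(\eps),\qquad
T'(s)=\frac{f(s)}{(1+\eps h(T(s)))f(T(s))}=1+\eps\zeta'(s)+o(\eps).
\]
Fatou's lemma gives $Q(h)\ge\gamma\int(\zeta')^2f$. This extends to unbounded $h$, because the centered truncations of $h$ converge in $L^2$ and the associated functions $\zeta'$ converge pointwise.

A radial $h\in\mathcal Z$ is continuous, so $\zeta$ is constant. Then $h=\zeta(x\cdot\nabla U_*/\gamma-d)$, that is, $h\rho_*=-\zeta\,\nabla\cdot(x\rho_*)$. The dilate of $\rho_*$ by the factor $e^r$ has potential $e^{npr}U_*(e^{-r}x)$. Differentiating at $r=0$ gives $\cK h=\zeta(npU_*-x\cdot\nabla U_*)$, and therefore
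\[
\gamma h+\cK h=\zeta\,(npU_*-\gamma d).
\]
This is constant only if $\zeta=0$. Thus $\mathcal Z$ contains no nonzero radial function.

\emph{Step 3: conclusion.} Both $\mathcal Z$ and $\cT$ are closed and invariant under the orthogonal group. Let $h\in\mathcal Z$. By Step 1, $h-h\circ O\in\cT$ for every hyperplane reflection $O$. By telescoping, the same holds for every orthogonal map $O$. The average of $h\circ O$ over the orthogonal group vanishes by Step 2, so $h\in\cT$.
\end{proof}

\subsection{Quantitative stability}

\begin{proposition}[Comparison near the equilibria]\label{prop:local}
There are $\eta,c,C>0$ such that every $\rho\in\cP_p(\R^d)$ with $\cH_*[\rho]\le\eta$ satisfies
\[
c\,\cH_*[\rho]\le\cE[\rho]-\cE_*\le C\,\cH_*[\rho],\qquad
\cH_*[\rho]\le C\,\cH(\rho\,|\,\Pi[\rho]).
\]
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{orbit}
\cH(\rho\,|\,g_\#\rho_*)=\Ent(\rho)+\frac1\gamma\int U_*(g^{-1}x)\dd\rho(x)+\log Z_{\rho_*}.
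\end{equation}
For $\rho$ of finite entropy, this is continuous in $g$ and tends to infinity with the affine map $g^{-1}$. Hence the infimum defining $\cH_*[\rho]$ is attained.

Let $0<\eps_k^2:=\cH_*[\rho_k]\to0$. It suffices to show that, along a subsequence, $(\cE[\rho_k]-\cE_*)/\eps_k^2$ and $\cH(\rho_k\,|\,\Pi[\rho_k])/\eps_k^2$ have limits in $(0,\infty)$. By invariance, we may assume that $\cH(\rho_k\,|\,\rho_*)=\eps_k^2$. Write
\[
\rho_k-\rho_*=\eps_kh_k\rho_*+r_k,\qquad
h_k:=\frac2{\eps_k}\Bigl(\sqrt{\frac{\rho_k}{\rho_*}}-1\Bigr),\qquad
r_k:=(\sqrt{\rho_k}-\sqrt{\rho_*})^2.
\]
By \eqref{entropy}, $h_k$ is bounded in $L^2(\rho_*)$, and we may assume that $h_k\rightharpoonup h$. Applying \eqref{entropy} with $\chi=c\jp x^p\mathbf 1_{\{\jp x^p>L\}}$ and small $c$, we get
\[
\|r_k\|_p\le L\eps_k^2+\int_{\jp x^p>L}\jp x^p\dd(\rho_k+\rho_*)\le(L+C)\eps_k^2+Ce^{-cL}.
\]
With $L=\eps_k^{-1/2}$, this gives $\|r_k\|_p=o(\eps_k)$. Consequently $\|\rho_k-\rho_*\|_p=O(\eps_k)$, and
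\begin{equation}\label{weaklimit}
\eps_k^{-1}\int\chi\dd(\rho_k-\rho_*)\to(\chi,h)\qquad\text{whenever }|\chi|\le C\jp x^p.
\end{equation}

We record two properties of $h\in L^2_0$. First, for both $\rho=\rho_k$ and $\rho=\rho_*$, the identity minimizes \eqref{orbit}. Differentiating in $g$, which is allowed by the bound on $\nabla U_*$, gives $\int\chi\dd\rho_k=\int\chi\dd\rho_*=0$ for $\chi\in\cT$. By \eqref{weaklimit}, $h\perp\cT$. By Proposition~\ref{prop:nondeg}, either $h=0$ or $h\notin\mathcal Z$. Second, applying \eqref{entropy} to $\eps_k\chi$ with bounded $\chi\in L^2_0$ gives $(\chi,h)\le1+\frac12(\chi,\chi)$. Hence
\[
\vartheta:=1-\tfrac12(h,h)\ge0.
\]

Since $\cK$ is compact, \eqref{expansion} yields
\[
\frac{\cE[\rho_k]-\cE_*}{\eps_k^2}\to\gamma+\tfrac12(\cK h,h)=\gamma\vartheta+\tfrac12Q(h).
\]
Next, let $\phi_k:=(U_{\rho_k}-U_*)/\gamma$. Then $|\phi_k|\le C\eps_k\jp x^p$, and $\phi_k/\eps_k\to\cK h/\gamma$ pointwise and in $L^2(\rho_*)$. We have
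\[
\cH(\rho_k\,|\,\Pi[\rho_k])=\eps_k^2+\int\phi_k\dd(\rho_k-\rho_*)
+\Bigl(\int\phi_k\dd\rho_*+\log\int e^{-\phi_k}\dd\rho_*\Bigr).
\]
Dominated convergence therefore gives
\begin{align*}
\frac{\cH(\rho_k\,|\,\Pi[\rho_k])}{\eps_k^2}&\to1+\frac{(\cK h,h)}\gamma+\frac{\Var_{\rho_*}(\cK h)}{2\gamma^2}\\
&=\vartheta+\frac{\Var_{\rho_*}(\gamma h+\cK h)}{2\gamma^2}.
\end{align*}
Each of the two limits is a sum of two nonnegative terms. The first term is positive if $h=0$, and the second is positive if $h\notin\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The properties of $\rho_*$ follow from Lemma~\ref{lem:gibbs} and Proposition~\ref{prop:sym}, and part (1) was proved after Proposition~\ref{prop:radial}. By Lemma~\ref{lem:min}, $\cE-\cE_*$ has a positive infimum on $\{\cH_*\ge\eta\}$. On the complement, \eqref{stability} follows from Proposition~\ref{prop:local}.
\end{proof}

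\section{Long-time behavior and convergence rates}\label{sec:long}

Let $p\ge1$, and let $(\rho_t)$ be the solution with centered initial datum $\rho_0\in\cP_{2p}(\R^d)$. Constants may now depend on $\rho_0$.

\subsection{Compactness of trajectories}

\begin{proposition}[Uniform confinement]\label{prop:moments}
The function $|x|^{2p}$ is uniformly integrable under $(\rho_t)_{t\ge1}$, and
\begin{equation}\label{confine}
c|x|^p-C\le U_{\rho_t}(x)\le C\jp x^p,\qquad t\ge1.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:energy}, the measures $\rho_t$, $t\ge1$, lie in one sublevel set of $\cE$. Let $a_i(t)$ be given by Lemma~\ref{lem:coercive}. Since $\rho_t$ is centered, Jensen's inequality gives $|A^{-1}b|\le C$, and we may take $b=0$. The number
\[
L_T:=\max\Bigl\{1,\sup_{1\le t\le T}a_1(t)\Bigr\}
\]
is finite by \eqref{ellipsoid}. By \eqref{inward} and Lemma~\ref{lem:coercive},
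\[
x\cdot v[\rho_t](x)\le C-c\,(|x|/L_T)^p,\qquad1\le t\le T,
\]
with constants independent of $T$.

For $R\ge1$, we use the time-dependent test function
\[
\psi(t,x):=\frac{z^{p+2}}{(z+R+T-t)^2},\qquad z:=\jp x^2.
\]
It satisfies $p\psi\le z\psi_z\le(p+2)\psi$, $|z\psi_{zz}|\le C\psi_z$ and $\partial_t\psi\le2\psi_z$. Therefore
\[
\partial_t\psi+\gamma\Delta\psi+v[\rho_t]\cdot\nabla\psi
\le\psi_z\bigl(C-c\,(|x|/L_T)^p\bigr)\le\frac{CL_T^{2p+2}}{(R+T-t)^2},
\]
because the middle expression is negative unless $|x|\le CL_T$. It\^o's formula on $[1,T]$, with localization and Fatou's lemma, gives
\begin{equation}\label{tail}
\int_{z\ge R}z^p\dd\rho_T\le4\int z^p\min\{1,z/R\}^2\dd\rho_1+\frac{CL_T^{2p+2}}R.
\end{equation}
In view of \eqref{growth} and \eqref{lowerU}, both assertions follow once $L_T$ is bounded. For $n<d$, this is contained in Lemma~\ref{lem:coercive}.

Let $n=d$, and suppose that $L_T$ is unbounded. Choose $T_j$ with $a_1(T_j)\ge L_{T_j}/2\to\infty$, and put $Y_j:=X_{T_j}/L_{T_j}$, where $X_t$ has law $\rho_t$. Taking $R=KL_{T_j}^2$ in \eqref{tail} gives
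\[
\E\bigl[|Y_j|^{2p};\ |Y_j|^2\ge K\bigr]\le CL_{T_j}^{-2p}+C/K,\qquad K\ge1.
\]
Along a subsequence, $Y_j$ thus converges in law, together with its moments up to order $2p$, to a centered vector $Y$. By \eqref{virial}, the covariance of $Y$ is a multiple of $I_d$. On the other hand, $a_d(T_j)\le(\det A)^{1/d}\le C$. By \eqref{ellipsoid}, $e\cdot Y=0$ for any limit $e$ of the corresponding unit eigenvectors. Hence $Y=0$. But \eqref{ellipsoid} also gives $\E|Y_j|^p\ge(a_1(T_j)/L_{T_j})^p\ge2^{-p}$, a contradiction.
\end{proof}

The following inequality is proved in Appendix~\ref{app:lsi}.

\begin{lemma}[Entropy and Fisher information]\label{lem:lsi}
Let $p\ge1$ and $q:=\min\{p,2\}$. Let $\pi$ be a positive log-concave probability density with $\int e^{c\jp x^p}\dd\pi\le M$, and let $\rho$ be a probability density with $\|\rho\|_{2p}\le M$. Then, with $C=C(p,c,M)$,
\[
\cH(\rho\,|\,\pi)\le C\bigl(\cI(\rho\,|\,\pi)+\cI(\rho\,|\,\pi)^{q/2}\bigr).
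\]
\end{lemma}

Since $U_{\rho_t}$ is convex, Proposition~\ref{prop:moments} allows us to apply this lemma uniformly in time. With $I_t:=\cI(\rho_t\,|\,\Pi[\rho_t])$, we obtain
\begin{equation}\label{HI}
\cH(\rho_t\,|\,\Pi[\rho_t])\le C\bigl(I_t+I_t^{q/2}\bigr),\qquad t\ge1.
\end{equation}

\subsection{Selection of the limit and decay estimates}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
\emph{Convergence.} By Proposition~\ref{prop:energy}, there are $t_k\to\infty$ with $I_{t_k}\to0$. By Proposition~\ref{prop:moments}, we may assume that $\rho_{t_k}\to\sigma$ in $W_{2p}$. Then $U_{\rho_{t_k}}\to U_\sigma$ pointwise, and \eqref{confine} gives $\Pi[\rho_{t_k}]\to Z_\sigma^{-1}e^{-U_\sigma/\gamma}$ in $L^1$. By \eqref{HI} and \eqref{pinsker}, $\sigma=\Pi[\sigma]$. Theorem~\ref{thm:eq} now shows that $\sigma$ is a minimizer. Moreover,
\[
\cE[\rho_{t_k}]=\gamma\cH(\rho_{t_k}\,|\,\Pi[\rho_{t_k}])-n\cV[\rho_{t_k}]-\gamma\log Z_{\rho_{t_k}}\to\cE[\sigma]=\cE_*.
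\]
Thus $\delta(t):=\cE[\rho_t]-\cE_*$ decreases to zero.

By lower semicontinuity, every $W_{2p}$-limit point of $\rho_t$ belongs to $\cM$. By \eqref{virial}, it is centered, and for $n=d$ its covariance lies in $\Sigma_0+\R I_d$. Since $\rho_*$ is radial, an element of $\cM$ is determined by its mean and covariance, and the latter has determinant $\lambda_*^d$. The only possible limit point is therefore the measure $\rho_\infty$ in \eqref{limit}, and $\rho_t\to\rho_\infty$ in $W_{2p}$. As $\cE[\rho_t]$ and $\cV[\rho_t]$ converge to their values at $\rho_\infty$, so does $\Ent(\rho_t)$. By \eqref{orbit}, $\cH(\rho_t\,|\,\rho_\infty)\to0$. This proves (1).

\emph{Decay of the free energy.} Proposition~\ref{prop:local} and \eqref{HI} give $\delta(t)\le C(I_t+I_t^{q/2})$ for large $t$. Since $\delta(t)\to0$, Proposition~\ref{prop:energy} yields
\[
\delta'(t)\le-c\,\delta(t)^{2/q}\qquad\text{for almost every large }t.
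\]
Hence $\delta(t)\le Ce^{-ct}$ if $p\ge2$, and $\delta(t)\le Ct^{-p/(2-p)}$ if $p<2$.

For the remaining assertions, choose $\sigma_t\in\cM$ attaining $\cH_*[\rho_t]$, so that
\begin{equation}\label{nearest}
\cH(\rho_t\,|\,\sigma_t)\le C\delta(t)\qquad\text{for large }t.
\end{equation}
Write $\sigma_t=(g_t)_\#\rho_*$ with $g_t(x)=m(\sigma_t)+\lambda_*^{-1/2}\Sigma(\sigma_t)^{1/2}x$. Since $\sigma_t\to\rho_\infty$ narrowly, the maps $g_t$ stay bounded and converge to the map $g_\infty$ in \eqref{limit}.

\emph{Distance to the limit for $p\ge2$.} The fourth moments are bounded. By \eqref{pinsker} and \eqref{nearest},
\[
|m(\sigma_t)|+|\Sigma(\sigma_t)-\Sigma_t|\le C\delta(t)^{1/2}.
\]
If $n<d$, then $\Sigma(\sigma_t)=\Sigma_\infty$. If $n=d$, then $\Sigma_t=\Sigma_\infty+\nu_tI_d$ with $\nu_t\to0$, and
\[
0=\log\det\Sigma(\sigma_t)-\log\det\Sigma_\infty=\nu_t\operatorname{tr}\Sigma_\infty^{-1}+O\bigl(\nu_t^2+\delta(t)^{1/2}\bigr),
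\]
so $\nu_t=O(\delta(t)^{1/2})$. In both cases $|g_t-g_\infty|\le C\delta(t)^{1/2}$. By \eqref{orbit} and the bound on $\nabla U_*$,
\[
\cH(\rho_t\,|\,\rho_\infty)\le\cH(\rho_t\,|\,\sigma_t)+C|g_t-g_\infty|\le Ce^{-ct}.
\]
Finally, $W_2^2(\rho_t,\rho_\infty)\le2\|\rho_t-\rho_\infty\|_2$ by \cite[Theorem~6.15]{Villani}, and \eqref{pinsker} proves (2) for large $t$. Enlarging $C$ covers all $t\ge1$.

\emph{Optimality for $1\le p<2$.} Choose a radial $\rho_0$ with $\rho_0(|x|\ge r)=r^{-2p}(\log r)^{-2}$ for large $r$. Then $\rho_0\in\cP_{2p}(\R^d)$. By \eqref{drift} and Proposition~\ref{prop:moments}, $|v[\rho_s](x)|\le C\jp x^{p-1}$ for all $s\ge0$. Let $t\ge1$ and $r:=Kt^{1/(2-p)}$, with a large constant $K$.

Start the diffusion of Proposition~\ref{prop:exist} at a point $x$ with $|x|\ge r$. Up to time $t$, and as long as it stays in the ball $B(x,|x|/2)$, the drift moves it by at most $C|x|^{p-1}t\le|x|/4$. Since $r\ge K\sqrt t$, the Brownian displacement stays below $|x|/4$ on $[0,t]$ with probability at least $1/2$. On that event the process does not leave the ball. Hence the set $D:=\{|x|\ge r/2\}$ satisfies
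\[
\rho_t(D)\ge\tfrac12r^{-2p}(\log r)^{-2}.
\]
On the other hand, $\sigma_t(D)\le Ce^{-2cr^p}$ for large $t$. Apply \eqref{entropy} with $\chi=cr^p\mathbf 1_D$, and use \eqref{nearest}. For large $t$, we obtain
\[
C\delta(t)\ge cr^p\rho_t(D)-Ce^{-cr^p}\ge c'\,t^{-p/(2-p)}(\log t)^{-2}.
\]
This completes the proof of (3).
\end{proof}

\appendix

\section{Averages of the kernel over boxes}\label{app:box}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Suppose first that $p\ge2$. The function $\eps\mapsto\Gamma(\eps\xi)$ is even and $C^2$. Its second derivative is at least
\[
p|\xi|_y^2\,\E\bigl(a^2+|\tau+\eps\xi|_y^2\bigr)^{p/2-1}
\ge\frac p2|\xi|_y^2\,\E\bigl(a^2+|\tau|_y^2\bigr)^{p/2-1},
\]
because $\tau$ is symmetric and one of the numbers $|\pm\tau+\eps\xi|_y$ is at least $|\tau|_y$. The claim follows with $\kappa_R=\frac p4\E(a^2+|\tau|_y^2)^{p/2-1}$.

Now let $0<p<2$, and for $r>0$ put
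\[
G_r(\eps):=\E\exp\bigl(-r(a^2+|\tau+\eps\xi|_y^2)\bigr).
\]
This function is even. It is log-concave, because marginals of log-concave functions are log-concave \cite{Prekopa}. Hence it is nonincreasing on $[0,\infty)$. Let $S:=a^2+(R+\max|\tau|_y)^2$, where the maximum is over the box. For $r\le1/(4S)$ and $|\eps|\le1$, direct differentiation gives
\[
G_r''(\eps)\le(-2r+4r^2S)|\xi|_y^2\,G_r(\eps)\le-e^{-1/4}r|\xi|_y^2.
\]
By \eqref{subord},
\begin{align*}
\Gamma(\xi)-\Gamma(\eps\xi)&=c_p\int_0^\infty\bigl(G_r(\eps)-G_r(1)\bigr)\frac{\mathrm dr}{r^{1+p/2}}\\
&\ge c\,(1-\eps^2)|\xi|_y^2\int_0^{1/(4S)}r^{-p/2}\dd r.
\end{align*}
This is the claim with $\kappa_R=cS^{p/2-1}$.
\end{proof}

\section{An entropy estimate for log-concave measures}\label{app:lsi}

We use three known inequalities for a log-concave probability density $\pi$. The first is the Poincar\'e inequality \cite{Bobkov},
\[
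\Var_\pi(f)\le C\int|x|^2\dd\pi\int|\nabla f|^2\dd\pi.
\]
The second is the HWI inequality $\cH(\nu\,|\,\pi)\le W_2(\nu,\pi)\,\cI(\nu\,|\,\pi)^{1/2}$ for $\nu\in\cP_2(\R^d)$ \cite{OV}; see \cite[Sections~9.4 and 10.4]{AGS} for nonsmooth potentials. The third is Rothaus' lemma \cite[Lemma~5.1.4]{BGL}. It states that if $\rho=f^2\pi$, $\bar f:=f-\int f\dd\pi$, $b:=\int\bar f^2\dd\pi>0$ and $\nu:=\bar f^2\pi/b$, then
\[
\cH(\rho\,|\,\pi)\le b\,\cH(\nu\,|\,\pi)+2b.
\]

\begin{proof}[Proof of Lemma~\ref{lem:lsi}]
We may assume that $0<I:=\cI(\rho\,|\,\pi)<\infty$. Take $f:=\sqrt{\rho/\pi}$, and with the notation above set
\[
J:=b\,\cH(\nu\,|\,\pi)+b,\qquad M_r:=\int\jp x^r\bar f^2\dd\pi.
\]
Since $\bar f^2\le2f^2+2$, we have $M_{2p}\le C$. Moreover, $b\le CI$, $\cI(\nu\,|\,\pi)=I/b$ and $W_2^2(\nu,\pi)\le CM_2/b$. The HWI inequality gives
\[
J\le C(M_2I)^{1/2}+CI<\infty.
\]
Applying \eqref{entropy} to $\nu$ and $\chi=c\jp x^p$ yields $M_p\le CJ$. If $p\ge2$, then $M_2\le CJ$. If $1\le p<2$, H\"older's inequality gives
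\[
M_2\le M_p^{2-2/p}M_{2p}^{2/p-1}\le CJ^{2-2/p}.
\]
In both cases $J\le CI^{1/2}J^{1-1/q}+CI$, and hence $J\le C(I^{q/2}+I)$. By Rothaus' lemma, $\cH(\rho\,|\,\pi)\le2J$.
\end{proof}

\end{document}
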